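\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\C{\mathbb C}
\def\L{\mathfrak{L}}
\def\Lb{\overline{\mathfrak{L}}}
\def\grt{\mathfrak{grt}_1}
\def\M{\mathbb M}
\def\A{\mathbb A}
\def\I{\mathbb I}
\def\x{\mathbf x}
\def\gr{\mathrm{gr}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Alt}{Alt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[On the Arbesfeld-Enriquez lower bound]{On the Arbesfeld-Enriquez lower bound for the lower central series filtration of $\mathfrak{grt}_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Grothendieck-Teichm\"uller Lie algebra is filtered by the lower central series of the derived subalgebra of a free Lie algebra. Arbesfeld and Enriquez bounded the degree one part of the associated graded from below by an explicit module, whose underlying space is a polynomial ring in variables of weights $2,3,5,6$. We give a short and elementary proof of their theorem. We obtain the bound from the terms of lowest depth, which are differentials and Jacobians of power sums. We then deduce from the Jacobi identity that it agrees with the intrinsically defined minimal module.
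\end{abstract}

\maketitle

\section{Introduction}

This article is about the way the Grothendieck-Teichm\"uller Lie algebra $\grt$ of \cite{Dr} sits in the free Lie algebra on two letters $x,y$. By \cite{Br1}, $\grt$ has a free Lie subalgebra with generators of weights $3,5,7,\ldots$, and by the recent preprint \cite{O} (see also \cite{W}), this subalgebra is all of $\grt$. The filtrations which $\grt$ inherits from the ambient algebra are a separate matter, and neither result is used below. The best known of them is the {\it depth filtration}, defined by the degree in $y$ (see \cite{Br2}).

A second one, the {\it l.c.s.\ filtration}, was introduced by Arbesfeld and Enriquez (\cite{AE}). It comes from the lower central series $\Lb=\Lb^0\supset\Lb^1\supset\cdots$ of the derived subalgebra $\Lb$ of the free Lie algebra. The quotient $\Sigma:=\gr^0_{lcs}(\grt)$ is known from \cite{En}. The next quotient $\gr^1_{lcs}(\grt)$ is a module over the symmetric algebra $S(\Sigma)$, and is contained in the module $M:=\Lb^1/\Lb^2$. Filtering both modules by the powers of $\Sigma$ produces graded modules $\gr_\Sigma(\gr^1_{lcs}(\grt))$ and $\gr_\Sigma(M)$, each of which receives a bracket from $\Lambda^2(\Sigma)$. Such objects are called {\it $\Sigma$-structures}.

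The main result of \cite{AE} involves a $\Sigma$-structure on $\C[\x_2,\x_3,\x_5,\x_6]$, given by explicit generating series, which we denote by $\M^{pol}(\Sigma)$ (Subsection \ref{ss:model}). The result has two parts:
\begin{itemize}
\item $\M^{pol}(\Sigma)$ is a subquotient of $\gr_\Sigma(\gr^1_{lcs}(\grt))$, compatibly with the depth filtrations (\cite[Theorem 8.4]{AE});
\item $\M^{pol}(\Sigma)$ is isomorphic to the submodule $\M^{min}(\Sigma)$ of $\gr_\Sigma(M)$ generated by the brackets (\cite[Propositions 8.1--8.3]{AE}).
\end{itemize}
The proof in \cite{AE}, the only one known to us, derives the first part from the second. It requires a closed formula for the cocycle of the extension $\Lb/\Lb^2$, a presentation of the invariants of $S_3\wr S_2$ obtained with Magma and Maple, a long series of polynomial congruences, and the relation between period polynomials and cusp forms (\cite{Za}).

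Our purpose is to prove both parts without any of these (Theorems \ref{thm:bound} and \ref{thm:min}). We take them in the opposite order. The first part depends only on terms of lowest depth. There $\Sigma$ acts by the differentials of the odd power sums of three variables with sum zero, the brackets are their Jacobians, and the span of these Jacobians can be read from a triangular basis. For the second part it then suffices to bound $\M^{min}(\Sigma)$ from above. The relations needed for this are forced by the Jacobi identity, so that the cocycle is never computed. A linear change of variables reduces the invariant theory to symmetric polynomials in three letters.

Several ingredients come from earlier work. The framework of Section \ref{sec:setup} is that of \cite{AE}, and we prove Lemma \ref{lem:action} essentially as is done there. The passage to leading terms appears in \cite[\S8.2]{AE} as a test of injectivity. The ring $\A$, the matrix (\ref{eq:matrix}), and versions of the statements of Lemmas \ref{lem:ring}--\ref{lem:kill} are also in \cite{AE}; our proofs of these lemmas are different. Lemma \ref{lem:span} is a form of the known description of the brackets in depth 2, due to Ihara and Takao (see \cite{Ih}) and to Goncharov (\cite{G}); for other treatments see \cite{Sc,Ec,ALR,F}. We prove it directly. The change of variables (\ref{eq:latin}) is the classical expansion of a semi-magic square in permutation matrices (see for instance \cite{Do}).

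The text is organized in four further sections. Section \ref{sec:setup} sets up the $\Sigma$-structures involved. Section \ref{sec:lead} establishes the lower bound, and Section \ref{sec:min} identifies it with $\M^{min}(\Sigma)$. The resulting inequalities between Hilbert-Poincar\'e series are recorded in Section \ref{sec:hilb}.

\section{The Lie algebra $\Lb$ and the associated $\Sigma$-structures}\label{sec:setup}

In this section, we fix notation, compute the action of $\Lb/\Lb^1$ on $\Lb^1/\Lb^2$, and define the objects to be compared.

\subsection{The spaces $\L_0$ and $\L_1$}

Let $\tilde\L$ be the free Lie algebra over $\C$ on $x,y$. It is graded by the {\it weight} (total degree) and by the {\it depth} (degree in $y$). Set
$$
\Lb=\Lb^0:=[\tilde\L,\tilde\L],\qquad \Lb^{i+1}:=[\Lb,\Lb^i],\qquad \L_i:=\Lb^i/\Lb^{i+1}.
$$
The operators $\ad x$ and $\ad y$ induce commuting operators on each $\L_i$.

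By Lazard elimination, the elements $(\ad x)^a(\ad y)^b([x,y])$, $a,b\geq0$, are free generators of $\Lb$. Sending them to $A^{a+1}B^{b+1}$ identifies $\L_0$ with $AB\,\C[A,B]$. We write $\bar f$ for the polynomial attached to $f\in\Lb$. Likewise, $\L_1\simeq\Lambda^2(\L_0)$ is identified with
$$
M:=ABA'B'\,\C[A,B,A',B']^{as},\qquad [f,g]\mapsto \bar f(A,B)\bar g(A',B')-\bar g(A,B)\bar f(A',B').
$$
The superscripts $as$ and $sym$ indicate antisymmetry and symmetry under $(A,B)\leftrightarrow(A',B')$. Thus $M$ is a module over $\C[A,B,A',B']^{sym}$, on which $\ad x$ and $\ad y$ act as $A+A'$ and $B+B'$. On polynomials, the weight is the total degree and the depth is the degree in $(B,B')$. We denote by $F^iM$ the part of $M$ of depth $\geq i$, so that $F^2M=M$.

\subsection{The action of $\L_0$ on $\L_1$}

For $f\in\Lb$, let $D_f$ be the derivation of $\tilde\L$ given by $x\mapsto0$, $y\mapsto[y,f]$. The Ihara bracket
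$$
\langle f,g\rangle:=[f,g]+D_f(g)-D_g(f)
$$
is a second Lie bracket on $\Lb$, homogeneous for weight and depth. For $v\in\L_0$, set
$$
s_v:=v(A,B)+v(A',B')-v(A+A',B+B')\in\C[A,B,A',B']^{sym}.
$$

\begin{lemma}\label{lem:action}
One has $\langle\Lb,\Lb\rangle\subset\Lb^1$. If $f\in\Lb$ and if $h\in\Lb^1$ has class $m\in M$, then $\langle f,h\rangle$ has class $s_{\bar f}\,m$.
\end{lemma}

\begin{proof}
For $f\in\Lb^i$ and $g\in\Lb$, we claim that
\begin{equation}\label{eq:D}
D_f(g)\equiv\bar g(\ad x,\ad y)(f)\mod\Lb^{i+1}.
\end{equation}
This is true for $g=[x,y]$, as $D_f([x,y])=[x,[y,f]]$. It passes from $g$ to $[x,g]$ and to $[y,g]$, because $D_f([x,g])=[x,D_f(g)]$ and $D_f([y,g])-[y,D_f(g)]=[[y,f],g]\in\Lb^{i+1}$. The claim follows by linearity.

For $i=0$, (\ref{eq:D}) says that $D_f$ acts on $\L_0$ as multiplication by $\bar f$. Hence $D_f(g)-D_g(f)\in\Lb^1$, which gives the first assertion. Being a derivation, $D_f$ then acts on $M$ as multiplication by $\bar f(A,B)+\bar f(A',B')$. By (\ref{eq:D}) for $i=1$, the class of $D_h(f)$ is $\bar f(A+A',B+B')\,m$. Since $[f,h]\in\Lb^2$, the second assertion follows.
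\end{proof}

For $f,g\in\Lb$, let $c(f,g)\in M$ be the class of $\langle f,g\rangle$. By Lemma \ref{lem:action}, the Jacobi identity for $\langle,\rangle$ gives
\begin{equation}\label{eq:jacobi}
s_{\bar f}\,c(g,h)+s_{\bar g}\,c(h,f)+s_{\bar h}\,c(f,g)=0\qquad(f,g,h\in\Lb).
\end{equation}

\subsection{The $\Sigma$-structures attached to $\grt$}

We use only two facts about $\grt$. Both are also the starting point of \cite{AE}, and are needed to state the result.
\begin{enumerate}
\item (\cite{Dr}) $\grt$ is a weight-graded Lie subalgebra of $(\Lb,\langle,\rangle)$.
\item (\cite{En}) The image $\Sigma$ of $\grt$ in $\L_0$ has basis $\sigma_k:=A^k+B^k+(-A-B)^k$, $k$ odd $\geq3$.
\end{enumerate}
Choose for each such $k$ an element $\psi_k\in\grt$ of weight $k$ with $\bar\psi_k=\sigma_k$, and set
$$
s_k:=s_{\sigma_k},\qquad c_{ij}:=c(\psi_i,\psi_j).
$$
We make $M$ a $S(\Sigma)$-module by letting $\sigma_k$ act as $s_k$. The image $N:=\gr^1_{lcs}(\grt)$ of $\grt\cap\Lb^1$ in $M$ is a submodule by Lemma \ref{lem:action}, and it contains the $c_{ij}$. Let $F^iN$ be the image of the elements of depth $\geq i$ of $\grt\cap\Lb^1$. Then
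\begin{equation}\label{eq:filt}
F^2N=N,\qquad \Sigma\cdot F^iN\subset F^{i+1}N,\qquad F^iN\subset F^iM.
\end{equation}
Our arguments rely only on (\ref{eq:filt}), so they apply equally to the filtration $N\cap F^iM$.

A {\it $\Sigma$-structure} is a graded $S(\Sigma)$-module $\M=\oplus_{n\geq0}\M_n$ with a weight grading, a decreasing depth filtration $F$ by bigraded subspaces, and a linear map $\{,\}:\Lambda^2(\Sigma)\to\M_0$ for which the cyclic sum of $\sigma\cdot\{\sigma',\sigma''\}$ vanishes. The space $\M_n$ is said to have $\Sigma$-degree $n+2$. The action and the bracket must respect both gradings and the filtration, $\sigma_k$ having weight $k$, $\Sigma$-degree $1$ and depth $1$. Substructures and quotients carry the induced and quotient filtrations.

We write $\M^{br}$ for the substructure of $\M$ generated, as a module, by the brackets $\{\sigma_i,\sigma_j\}$. Clearly {\it any morphism of $\Sigma$-structures $\M\to\M'$ maps $\M^{br}$ onto $(\M')^{br}$.}

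For $E=N$ or $E=M$, set
$$
\gr_\Sigma(E):=\bigoplus_{n\geq0}S^n(\Sigma)\cdot E\big/S^{n+1}(\Sigma)\cdot E,\qquad\{\sigma_i,\sigma_j\}:=(\text{class of }c_{ij}),
$$
with the filtration induced by that of $E$. By (\ref{eq:jacobi}) these are $\Sigma$-structures, and by Lemma \ref{lem:action} they do not depend on the choice of the $\psi_k$. One defines
$$
\M^{min}(\Sigma):=\gr_\Sigma(M)^{br}.
$$

\subsection{The $\Sigma$-structure $\M^{pol}(\Sigma)$}\label{ss:model}

Give the variables $\x_2,\x_3,\x_5,\x_6$ the bidegrees (weight, $\Sigma$-degree) $(2,0)$, $(3,1)$, $(5,1)$, $(6,0)$, and set
$$
\M^{pol}(\Sigma):=\C[\x_2,\x_3,\x_5,\x_6]\{8,2\},
$$
where $\{8,2\}$ places the polynomial $1$ in bidegree $(8,2)$. Let $F^i\M^{pol}(\Sigma)$ be the part of $\Sigma$-degree $\geq i$. Define elements of $\C[\x_2,\x_6][[t]]$ by
$$
d(t):=\Big(1-\frac{\x_2}4t^2\Big)^2+\Big(\frac{\x_2^3}{96}-\frac{\x_6}6\Big)t^6,\qquad
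\xi_k(t):=-\frac tk\,\frac{\partial}{\partial t}\Big(\frac{t^k}{d(t)}\Big)\quad(k=3,5).
$$
The series $\sigma(t):=\sum_k\sigma_kt^k$ acts on $\M^{pol}(\Sigma)$ as multiplication by
\begin{equation}\label{eq:model:action}
\xi_3(t)\,\x_3+\xi_5(t)\,\big(\x_5-\tfrac56\x_2\x_3\big),
\end{equation}
and the bracket is
\begin{equation}\label{eq:model:bracket}
\{\sigma(t),\sigma(u)\}:=-2\big(\xi_3(t)\xi_5(u)-\xi_3(u)\xi_5(t)\big).
\end{equation}
The cyclic identity holds, being the expansion of a $3\times3$ determinant whose first row (\ref{eq:model:action}) is a combination of the other two rows $\xi_3$, $\xi_5$. This is the $\Sigma$-structure of \cite[\S8.5]{AE}. (In \cite[\S8.3]{AE} both $\xi_k$ have the opposite sign, which amounts to replacing $\x_3,\x_5$ by $-\x_3,-\x_5$.)

\section{Leading terms and the lower bound}\label{sec:lead}

In this section, we compute the terms of lowest depth of $s_k$ and $c_{ij}$ (Subsection \ref{ss:lead}). We show that they generate a copy of $\M^{pol}(\Sigma)$ (Subsections \ref{ss:span} and \ref{ss:copy}), and the lower bound follows (Subsection \ref{ss:bound}).

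\subsection{Leading terms of the action and of the bracket}\label{ss:lead}

Set $A'':=-A-A'$. The group $S_3$ acts on $\C[A,A']$ by permuting $A,A',A''$, and we set $\Alt:=\sum_{w\in S_3}\mathrm{sgn}(w)\,w$. The ring of invariants is freely generated by
$$
q:=-(AA'+A'A''+A''A),\qquad r:=AA'A''.
$$
It contains the power sums $p_k:=A^k+A'^k+A''^k$; in particular
\begin{equation}\label{eq:newton}
p_1=0,\qquad p_2=2q,\qquad p_3=3r,\qquad p_5=5qr,\qquad p_6=2q^3+3r^2.
\end{equation}
For $P,Q\in\C[A,A']$, set
$$
\nabla P:=B\,\partial_AP+B'\,\partial_{A'}P,\qquad J(P,Q):=\partial_AP\,\partial_{A'}Q-\partial_{A'}P\,\partial_AQ.
$$
So $J(P,Q)$ is the determinant of the linear forms $\nabla P$, $\nabla Q$ in $(B,B')$.

\begin{lemma}\label{lem:lead}
Let $i,j,k$ be odd and $\geq3$.
\begin{enumerate}
\item $s_k=-\nabla p_k+(\text{terms of depth}\geq2)$.
\item $J(p_i,p_j)=ij\Alt(A^{i-1}A'^{j-1})$.
\item $c_{ij}=BB'J(p_i,p_j)+(\text{terms of depth}\geq3)$.
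\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $k$ is odd, $s_k$ is the sum of the $k$th powers of the nine entries of
\begin{equation}\label{eq:matrix}
X:=\begin{pmatrix}A&B&-A-B\\A'&B'&-A'-B'\\-A-A'&-B-B'&A+B+A'+B'\end{pmatrix}.
\end{equation}
Summing column by column gives $s_k=p_k(A,A')+p_k(B,B')-p_k(A+B,A'+B')$, and (1) is Taylor's formula.

(2) Put $m=i-1$, $n=j-1$. Then
\begin{align}
\tfrac1{ij}J(p_i,p_j)&=(A^m-A''^m)(A'^n-A''^n)-(A'^m-A''^m)(A^n-A''^n)\nonumber\\
&=(A^mA'^n-A^nA'^m)+A''^n(A'^m-A^m)-A''^m(A'^n-A^n),\label{eq:six}
\end{align}
and these are the six terms of $\Alt(A^mA'^n)$.

(3) Set $e_a:=(\ad x)^a(y)$. By Lazard elimination, the $[e_a,e_b]$ with $0\leq a<b$ form a basis of the depth 2 part of $\tilde\L$. Map this part to polynomials by $[e_a,e_b]\mapsto BB'(A^aA'^b-A^bA'^a)$. This turns $\ad x$ into multiplication by $A+A'=-A''$. On the depth 2 part of $\Lb^1$, which is spanned by the $[e_a,e_b]$ with $a,b\geq1$, it agrees with the projection to $M$.

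Since $\sigma_k\equiv-kA^{k-1}B$ mod $B^2$, the depth 1 component of $\psi_k$ is $-ke_{k-1}$. The depth 2 component of $\langle\psi_i,\psi_j\rangle$ is therefore $ij$ times
$$
\langle e_m,e_n\rangle=[e_m,e_n]+(\ad x)^n([e_0,e_m])-(\ad x)^m([e_0,e_n]).
$$
As $m$ and $n$ are even, this element is mapped to $BB'$ times (\ref{eq:six}).
\end{proof}

\subsection{The span of the Jacobians}\label{ss:span}

\begin{lemma}\label{lem:span}
One has $J(p_3,p_5)\neq0$, and the linear span of the $J(p_i,p_j)$, for $i,j$ odd $\geq3$, is $\C[q,r^2]\cdot J(p_3,p_5)$.
\end{lemma}

\begin{proof}
Let $n$ be even. Consider the following polynomials, where $m$ is even:
$$
A^mA'^{n-m}\quad(0\leq m\leq n),\qquad (A''^m-A^m)A'^{n-m}\quad(2\leq m\leq n).
$$
Their degrees in $A$ are $m$ and $m-1$ respectively, so each of $0,1,\ldots,n$ occurs exactly once. Hence they form a basis of the homogeneous polynomials of degree $n$ in $A,A'$. Exchanging $A$ and $A''$ shows that $\Alt(A''^mA'^{n-m})=-\Alt(A^mA'^{n-m})$. It follows that the alternating polynomials of degree $n$ are spanned by the $\Alt(A^mA'^{n-m})$ with $m$ even. These vanish for $m=0$ and $m=n$. By Lemma \ref{lem:lead}(2), {\it the $J(p_i,p_j)$ span the space of even alternating polynomials.}

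The alternating polynomials are the elements of $\Delta\cdot\C[q,r]$, where $\Delta:=(A-A')(A'-A'')(A''-A)$. The even ones are thus the elements of $\Delta r\cdot\C[q,r^2]$. In degree 6 the only Jacobians are $\pm J(p_3,p_5)$, so $J(p_3,p_5)$ is a nonzero multiple of $\Delta r$.
\end{proof}

\subsection{The $\Sigma$-structure $\gr_{dpth}(M)$}\label{ss:copy}

Let $\gr_{dpth}(M)$ be the filtered space $M$, with the depth as its $\Sigma$-degree, with $\sigma_k$ acting as $-\nabla p_k$, and with $\{\sigma_i,\sigma_j\}:=BB'J(p_i,p_j)$. It is a $\Sigma$-structure, by Lemma \ref{lem:lead} and the depth 3 component of (\ref{eq:jacobi}).

\begin{proposition}\label{prop:copy}
The $\Sigma$-structures $\M^{pol}(\Sigma)$ and $\gr_{dpth}(M)^{br}$ are isomorphic.
\end{proposition}

\begin{proof}
Define an algebra morphism $\theta:\C[\x_2,\x_3,\x_5,\x_6]\to\C[A,B,A',B']^{sym}$ by
$$
\x_2\mapsto2p_2,\qquad\x_6\mapsto2p_6,\qquad\x_3\mapsto\nabla p_3,\qquad\x_5\mapsto\nabla p_5.
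$$
By (\ref{eq:newton}), it maps $\C[\x_2,\x_6]$ isomorphically onto $\C[q,r^2]$. The linear forms $\nabla p_3,\nabla p_5$ have nonzero determinant, so they are algebraically independent over $\C(A,A')$. Hence $\theta$ is injective, and so is the bigraded map
$$
\iota:\M^{pol}(\Sigma)\to\gr_{dpth}(M),\qquad P\mapsto-\tfrac12\,\theta(P)\cdot BB'J(p_3,p_5).
$$

Let us check that $\iota$ is a morphism. From (\ref{eq:newton}) one gets
$$
\theta(d(t))=(1-qt^2)^2-r^2t^6,\qquad\theta(\x_3)=3\nabla r,\qquad\theta\big(\x_5-\tfrac56\x_2\x_3\big)=5(r\nabla q-q\nabla r).
$$
As $(1-tA)(1-tA')(1-tA'')=1-qt^2-rt^3$, one has
$$
\sum_{k\text{ odd}}\nabla p_k\,\frac{t^k}k=\frac12\,\nabla\log\frac{1-qt^2+rt^3}{1-qt^2-rt^3}
=\frac{t^3\,\nabla r+t^5(r\nabla q-q\nabla r)}{(1-qt^2)^2-r^2t^6}.
$$
Applying $-t\,\partial/\partial t$ yields
\begin{equation}\label{eq:series}
-\sum_{k\text{ odd}}\nabla p_k\,t^k=\theta\Big(\xi_3(t)\,\x_3+\xi_5(t)\big(\x_5-\tfrac56\x_2\x_3\big)\Big),
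\end{equation}
so $\iota$ respects the actions. The determinant of the linear forms (\ref{eq:series}) at $t$ and at $u$ is
$$
\sum_{i,j\text{ odd}}J(p_i,p_j)\,t^iu^j=\theta\big(\xi_3(t)\xi_5(u)-\xi_3(u)\xi_5(t)\big)\cdot J(p_3,p_5),
$$
so by (\ref{eq:model:bracket}), $\iota$ respects the brackets.

Lemma \ref{lem:span} now says that the brackets span $\M^{pol}_0(\Sigma)$. By (\ref{eq:series}), $\sigma_3$ and $\sigma_5$ act on $\M^{pol}(\Sigma)$ as $-\x_3$ and $-\x_5$. So $\M^{pol}(\Sigma)$ is generated by its brackets, and the image of $\iota$ is $\gr_{dpth}(M)^{br}$. On both sides, the filtration is the one defined by the $\Sigma$-degree.
\end{proof}

\subsection{The lower bound}\label{ss:bound}

\begin{theorem}\label{thm:bound}
As a depth-filtered $\Sigma$-structure, $\M^{pol}(\Sigma)$ is a subquotient of $\gr_\Sigma(\gr^1_{lcs}(\grt))$. More precisely, it is a quotient of the substructure generated by the brackets.
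\end{theorem}

\begin{proof}
By Lemma \ref{lem:lead}(1), $S^n(\Sigma)\cdot M\subset F^{n+2}M$ for all $n$. Taking the component of depth $n+2$ of an element of $S^n(\Sigma)\cdot M$ therefore defines a map $\gr_\Sigma(M)\to\gr_{dpth}(M)$, which respects the actions and the brackets by Lemma \ref{lem:lead}. The inclusion $N\subset M$ gives a morphism $\gr_\Sigma(N)\to\gr_\Sigma(M)$. Passing to the substructures generated by the brackets and using Proposition \ref{prop:copy}, we obtain surjections
\begin{equation}\label{eq:surj}
\gr_\Sigma(N)^{br}\twoheadrightarrow\M^{min}(\Sigma)\twoheadrightarrow\gr_{dpth}(M)^{br}\simeq\M^{pol}(\Sigma).
\end{equation}
Let $\M$ be either of the first two terms. By (\ref{eq:filt}) and its analogue for $M$, one has $F^{n+2}\M_n=\M_n$, while $F^{n+3}\M_n$ is mapped to zero in $\M^{pol}(\Sigma)$. So the filtration of $\M^{pol}(\Sigma)$ is the quotient of that of $\M$.
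\end{proof}

\section{Computation of $\M^{min}(\Sigma)$}\label{sec:min}

In this section, we prove that the second surjection in (\ref{eq:surj}) is bijective. We describe the ideal generated by the $s_k$ (Subsection \ref{ss:ring}), draw two consequences of the Jacobi identity (Subsection \ref{ss:jacobi}), and count dimensions (Subsection \ref{ss:count}).

\subsection{The ring $\A$}\label{ss:ring}

Let $\alpha=(\alpha_1,\alpha_2,\alpha_3)$ and $\beta=(\beta_1,\beta_2,\beta_3)$ be two triples, each with sum zero. The rows and columns of the matrix
\begin{equation}\label{eq:latin}
\begin{pmatrix}
\alpha_1+\beta_3&\alpha_2+\beta_1&\alpha_3+\beta_2\\
\alpha_3+\beta_1&\alpha_1+\beta_2&\alpha_2+\beta_3\\
\alpha_2+\beta_2&\alpha_3+\beta_3&\alpha_1+\beta_1
\end{pmatrix}
\end{equation}
have sum zero. One recovers $3\alpha_i$ by adding the three entries containing $\alpha_i$, and similarly for $3\beta_j$. Equating (\ref{eq:latin}) with the matrix $X$ of (\ref{eq:matrix}) is therefore an invertible linear change of variables on $\C^4$. It transforms the exchange $(A,B)\leftrightarrow(A',B')$ into $\alpha\leftrightarrow\beta$, and gives
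\begin{equation}\label{eq:sk}
s_k=\sum_{i,j=1}^3(\alpha_i+\beta_j)^k.
\end{equation}
Viewing $q$ and $r$ as functions of a triple with sum zero, set
$$
q_\pm:=q(\alpha)\pm q(\beta),\qquad r_\pm:=r(\alpha)\pm r(\beta).
$$
Since $q(\alpha)=\alpha_1^2-\alpha_2\alpha_3$, one has
\begin{equation}\label{eq:det}
AB'-A'B=(\alpha_1+\beta_3)(\alpha_1+\beta_2)-(\alpha_3+\beta_1)(\alpha_2+\beta_1)=q_-.
\end{equation}
Expanding (\ref{eq:sk}) by the binomial formula and using (\ref{eq:newton}), one finds
\begin{equation}\label{eq:s3s5}
\begin{aligned}
s_3&=9r_+,\\
s_5&=15\big(q(\alpha)r(\alpha)+q(\beta)r(\beta)\big)+60\big(q(\alpha)r(\beta)+q(\beta)r(\alpha)\big)
=\tfrac{75}2q_+r_+-\tfrac{45}2q_-r_-.
\end{aligned}
\end{equation}

Let $\A\subset\C[A,B,A',B']^{sym}$ be the ring of polynomials which are symmetric in $\alpha$, symmetric in $\beta$, and invariant under $\alpha\leftrightarrow\beta$. By the theorem on symmetric polynomials, it is spanned by those monomials in $q_+,r_+,q_-,r_-$ in which the exponents of $q_-$ and $r_-$ have the same parity. It contains every $s_k$. Set $\I:=s_3\A+s_5\A$.

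\begin{lemma}\label{lem:ring}
\begin{enumerate}
\item For each odd $k\geq3$, one has $s_k\in\I$.
\item $\A=\C[q_+,r_-^2]+q_-^2\A+\I$.
\item The polynomials $s_3$ and $s_5$ are coprime in $\C[A,B,A',B']$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{eq:s3s5}), $\I=r_+\A+q_-r_-\A$. Each of the monomials spanning $\A$ therefore lies in $\I$ or is a monomial in $q_+,q_-^2,r_-^2$. This proves (2). It also proves (1), since monomials of the second kind have even weight.

The only common zero of $q_+,r_+,q_-,r_-$ in $\C^4$ is the origin. If two of them had a nonconstant common factor, then this factor and the other two would be three homogeneous polynomials in four variables with no nontrivial common zero, which is impossible. So $r_+$ is coprime to $q_-r_-$, and (3) follows from (\ref{eq:s3s5}).
\end{proof}

As $M$ is an $\A$-module, (1) implies that {\it $S^n(\Sigma)\cdot M=\I^nM$ for every $n\geq0$.}

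\subsection{Consequences of the Jacobi identity}\label{ss:jacobi}

\begin{lemma}\label{lem:cyclic}
For all odd $i,j\geq3$, one has $c_{ij}\in\A\,c_{35}+\I M$.
\end{lemma}

\begin{proof}
Write $s_k=a_ks_3+b_ks_5$ with $a_k,b_k\in\A$. Identity (\ref{eq:jacobi}) for $\psi_3,\psi_5,\psi_k$ reads
$$
s_3\,(c_{5k}+a_kc_{35})=s_5\,(c_{3k}-b_kc_{35}).
$$
Divide both sides by $ABA'B'$. Since $s_3$ is symmetric and coprime to $s_5$, we see that $c_{3k}=b_kc_{35}+s_3h_k$ for some $h_k\in M$. Identity (\ref{eq:jacobi}) for $\psi_3,\psi_i,\psi_j$ then gives
$$
s_3c_{ij}=s_ic_{3j}-s_jc_{3i}=(s_ib_j-s_jb_i)\,c_{35}+s_3(s_ih_j-s_jh_i).
$$
Here $s_ib_j-s_jb_i=s_3(a_ib_j-a_jb_i)$. Cancelling $s_3$, we get $c_{ij}=(a_ib_j-a_jb_i)\,c_{35}+s_ih_j-s_jh_i$.
\end{proof}

\begin{lemma}\label{lem:kill}
One has $q_-^2\,c_{35}\in\I M$.
\end{lemma}

\begin{proof}
Apply (\ref{eq:jacobi}) to $\psi_3$, $\psi_5$ and an arbitrary element of $\Lb$, not necessarily in $\grt$. This shows that $s_v\,c_{35}\in s_3M+s_5M=\I M$ for every $v\in AB\,\C[A,B]$. The space $\I M$ is stable under $\C[A,B,A',B']^{sym}$, so it suffices to write $q_-^2$ as a combination of the $s_v$ with coefficients in this ring. One has $s_{AB}=-AB'-A'B$ and, using (\ref{eq:det}),
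$$
2s_{A^2B}=3(A+A')\,s_{AB}+(A-A')\,q_-,\qquad 2s_{AB^2}=3(B+B')\,s_{AB}-(B-B')\,q_-.
$$
Since $(B+B')(A-A')-(A+A')(B-B')=2q_-$, it follows that
\[
q_-^2=(B+B')\,s_{A^2B}+(A+A')\,s_{AB^2}-3(A+A')(B+B')\,s_{AB}.\qedhere
\]
\end{proof}

\subsection{Comparison of $\M^{min}(\Sigma)$ and $\M^{pol}(\Sigma)$}\label{ss:count}

\begin{theorem}\label{thm:min}
The surjection $\M^{min}(\Sigma)\to\M^{pol}(\Sigma)$ of (\ref{eq:surj}) is an isomorphism of depth-filtered $\Sigma$-structures. In particular, $\M^{min}_n(\Sigma)$ is pure of depth $n+2$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:cyclic}, $\M^{min}_n(\Sigma)$ is contained in the image of $\I^nc_{35}$ in $\I^nM/\I^{n+1}M$. By Lemmas \ref{lem:ring}(2) and \ref{lem:kill}, $\A\,c_{35}\subset\C[q_+,r_-^2]\,c_{35}+\I M$. This image is therefore spanned by the classes of the elements
$$
q_+^{\,l}\,r_-^{2m}\,s_3^a\,s_5^b\,c_{35}\qquad(l,m,a,b\geq0,\ a+b=n).
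$$
These have the same weights as the basis elements $\x_2^l\x_6^m\x_3^a\x_5^b$ of $\M^{pol}_n(\Sigma)$. In each weight, the dimension of $\M^{min}_n(\Sigma)$ is thus at most that of $\M^{pol}_n(\Sigma)$, and the surjection is bijective. We saw in the proof of Theorem \ref{thm:bound} that it maps one filtration onto the other.
\end{proof}

\begin{remark}\rm
The count also shows that $\M^{min}_n(\Sigma)$ is the whole image of $\I^nc_{35}$, so it is an $\A$-module. The sum of the squares and the sum of the sixth powers of the entries of $X$ belong to $\A$, and their depth 0 components are $2p_2=\theta(\x_2)$ and $2p_6=\theta(\x_6)$. The isomorphism therefore takes their actions to multiplication by $\x_2$ and $\x_6$, as in \cite[Proposition 8.1]{AE}.
\end{remark}

\section{Hilbert-Poincar\'e series}\label{sec:hilb}

For a space $E=\oplus_wE[w]$ graded by weight and filtered by depth, with each $E[w]$ finite-dimensional, set $P_E(t,u):=\sum_{w,i}\dim(F^iE[w]/F^{i+1}E[w])\,t^wu^i$. If $E'\subset E$ is a graded subspace, then $P_E=P_{E'}+P_{E/E'}$ for the induced and quotient filtrations. Hence $N$ and $\gr_\Sigma(N)$ have the same series, and this series dominates that of any subquotient. From Theorem \ref{thm:bound} we thus recover \cite[Theorem 9.1]{AE}:

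\begin{theorem}
Coefficient by coefficient,
$$
P_{\gr^1_{lcs}(\grt)}(t,u)\geq\frac{t^8u^2}{(1-t^2)(1-t^6)(1-ut^3)(1-ut^5)}.
$$
Setting $u=1$ gives the corresponding bound for the weight grading alone.
\end{theorem}

\end{document}
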